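\documentclass[reqno,english]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}

\title{The irreducibility of Wronskians of two Hermite polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Wronskian Hermite polynomial of a partition $\lambda$ is the product of a power of $x$ and a remainder polynomial $R_\lambda(x)$. We prove that $R_\lambda(x)$ is irreducible for all but finitely many partitions of length $2$, and that there is no exception of the form $(n,n)$, or $(n,m)$ with $m \leq 50$. If the first row of $\lambda$ is sufficiently long, we show that $R_\lambda(x)$ is irreducible exactly when the other rows satisfy Veselov's conjecture.

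The proofs combine Newton polygons with the product formula. Factors of small degree are excluded by a height estimate for the values of Hermite polynomials, and factors of large degree by measuring the distances between the roots at all places.

As an application, we obtain Veselov's conjecture for all but finitely many partitions of length $3$.
\end{abstract}

\maketitle

\section{Introduction}

Wronskians of Hermite polynomials describe the monodromy-free rational extensions of the harmonic oscillator (\cite{Oblomkov}). Exceptional Hermite polynomials and rational solutions of the fourth Painlev\'e equation are also built from them. In all these settings one needs information about the zeros, and one way of getting it is to prove irreducibility.

Let $\He_n(x)$ be the monic polynomial solution of $y''-xy'+ny=0$. By a theorem of Schur (\cite{Schur}), for $n \geq 3$ it is irreducible, once the factor $x$ is removed for odd $n$. Schur's method was later developed by Filaseta, who proved that all but finitely many Bessel polynomials are irreducible (\cite{Filaseta}), and by Filaseta and Lam, who treated generalized Laguerre polynomials (\cite{FL}). A proof for Legendre polynomials was recently announced by Deng (\cite{Deng}).

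A partition $\lambda=(\lambda_1 \geq \ldots \geq \lambda_r \geq 1)$ has \textit{length} $r$, size $|\lambda| := \sum \lambda_i$ and \textit{degree sequence} $n_\lambda=(n_1,\ldots,n_r)$, where $n_i := \lambda_{r+1-i}+i-1$. Put $\Delta(n_\lambda):=\prod_{i<j}(n_j-n_i)$.

\begin{definition}
The Wronskian Hermite polynomial of $\lambda$ is
\[
\He_\lambda(x):=\frac{\Wr[\He_{n_1}(x),\ldots,\He_{n_r}(x)]}{\Delta(n_\lambda)}.
\]
The remainder polynomial is defined by $\He_\lambda(x)=x^sR_\lambda(x)$ and $R_\lambda(0)\neq 0$.
\end{definition}

The polynomial $\He_\lambda(x)$ is monic of degree $|\lambda|$ and has integer coefficients (\cite{BHSS}). Moreover, $s \leq \binom{r+1}{2}$ (\cite{BDS}).

The irreducibility of $R_\lambda(x)$ was studied by Grosu and Grosu (\cite{GG}). Their computations led them to suggest that each length admits only finitely many reducible examples, and length $2$ none. They proved irreducibility for three one-parameter families: $(n,1)$, $(n,2)$, and $(n,n)$ with $n+1$ a square. We are not aware of any later progress on this question. Our main result settles the finiteness statement for length $2$.

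\begin{theorem}\label{thm:main1}
There is an effectively computable constant $n_0$ such that $R_{n,m}(x)$ is irreducible in $\Z[x]$ for all $n \geq n_0$ and all $1 \leq m \leq n$.
\end{theorem}

We have not been able to prove that the finite set of exceptions is empty. We can do so in the following ranges, which contain the three families of \cite{GG}.

\begin{theorem}\label{thm:main2}
The polynomial $R_{n,m}(x)$ is irreducible in $\Z[x]$ if $n=m$, if $n \geq 19m$, or if $m \leq 50$.
\end{theorem}

For longer partitions the problem is tied to a conjecture of Veselov.

\begin{conjecture}[\cite{FHV}]\label{conj:veselov}
For every partition $\lambda$, the non-zero roots of $\He_\lambda(x)$ are simple.
\end{conjecture}

This is known for length $2$ (\cite{GFGU}), for rectangles (\cite{Roberts}, \cite{Duran}), for the partitions $(n,k,k-1,\ldots,1)$ (\cite{GG}), and for certain degree sequences in arithmetic progression (see \cite{WZ}).

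\begin{theorem}\label{thm:main3}
For every $r \geq 2$ there is a constant $C_r$ with the following property. Let $\lambda$ have length $r$ and $\lambda_1 \geq C_r\lambda_2$, and put $\mu:=(\lambda_2,\ldots,\lambda_r)$. Then $R_\lambda(x)$ is irreducible in $\Z[x]$ if and only if the non-zero roots of $\He_\mu(x)$ are simple.
\end{theorem}

For $r \leq 3$ the condition on $\mu$ always holds. For $r=4$ it holds with finitely many exceptions, by the next consequence of Theorem~\ref{thm:main1}.

\begin{corollary}\label{cor:veselov}
Conjecture~\ref{conj:veselov} holds for all but finitely many partitions of length $3$.
\end{corollary}

Following \cite{Filaseta} and \cite{GG}, we use a slope bound together with a congruence to restrict the degree of a factor. When both parts of $(n,m)$ vary, this leaves two ranges open: degrees that are small compared to $n$, and degrees close to $m$.

For the first range we estimate the height of $\He_n'(\alpha)/\He_n(\alpha)$, uniformly in the algebraic integer $\alpha$ (Theorem~\ref{thm:heights}). The second range is harder, because at large primes $\He_{n,m}$ resembles the reducible polynomial $\He_m\He_{n+1}$. We tell the two apart by showing that the roots of $\He_{n,m}$ can be very close to each other only in groups of three (Lemma~\ref{lem:triples}). This is a quantitative version, at every place, of the fact that multiplicities are triangular numbers (\cite{DG}). We combine it with the positivity of energy, as in adelic potential theory (\cite{BR}). If $n-m$ is small we use instead a $p$-adic determinant estimate, in the spirit of \cite{HB}.

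Section~\ref{sec:notation} fixes the notation and lists the results we quote. In Section~\ref{sec:transfer} we prove the height estimate, and in Section~\ref{sec:roots} we study the roots of $R_{n,m}(x)$. Theorems~\ref{thm:main1}, \ref{thm:main2} and \ref{thm:main3} are proved in Sections~\ref{sec:main1}, \ref{sec:main2} and \ref{sec:main3}, and Corollary~\ref{cor:veselov} in Section~\ref{sec:applications}.

\section{Notation and auxiliary results}\label{sec:notation}

The letters $p$ and $q$ denote primes. Implied constants are effective, and outside Section~\ref{sec:main3} they are absolute.

\subsection{Hermite polynomials}

The roots of $\He_n$ are simple and lie in $[-2\sqrt n,2\sqrt n]$, and $\disc \He_n=\prod_{j \leq n}j^j$ (\cite{Szego}). By Schur's theorem, distinct Hermite polynomials have no common non-zero root (see \cite{GFGU}). For real $x$ we have (\cite{Indritz})
\begin{equation}\label{eq:indritz}
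|\He_n(x)| \leq \sqrt{n!}\,e^{x^2/4}.
\end{equation}
For $0 \leq a \leq b$ define
\[
w_n:=\begin{pmatrix}\He_n\\ \He_n'\end{pmatrix},\qquad
T_n:=\begin{pmatrix}x&-1\\ n&0\end{pmatrix},\qquad
M_{a,b}:=T_bT_{b-1}\cdots T_{a+1}.
\]
The recurrence relations give $w_n=T_nw_{n-1}$. So $w_b=M_{a,b}w_a$ and $\det M_{a,b}=b!/a!$. For odd $p$, a congruence of Carlitz (\cite{Carlitz}) gives
\begin{equation}\label{eq:carlitz}
w_{n+p} \equiv x^pw_n \pmod p.
\end{equation}

\subsection{Valuations and heights}

We fix embeddings of $\overline{\Q}$ into $\mathbb{C}$ and into each $\overline{\Q}_p$. Let $\nu=\nu_p$ be the valuation of $\overline{\Q}_p$ with $\nu(p)=1$, and $\OO$ its valuation ring. We call $\alpha$ \textit{small} if $\nu(\alpha)>0$. If the orbit of $\alpha \neq 0$ under the inertia group has $e$ elements, then $e\nu(\alpha) \in \Z$. Hence the orbit of a small $\alpha$ has at least $1/\nu(\alpha)$ elements.

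For a vector or matrix $u$, let $\nu(u)$ be the least valuation of an entry and $\|u\|$ the largest modulus of an entry. Let $h(u)$ be the absolute logarithmic height of $u$ as a projective point (\cite{BG}, Chapter 1). If $u$ has entries in $\Q[x]$ and does not vanish at any root of a squarefree $f \in \Q[x]$, then
\begin{equation}\label{eq:height}
\sum_{f(\alpha)=0}h(u(\alpha))=\sum_{f(\alpha)=0}\Big(\log\|u(\alpha)\|-\sum_p\nu_p(u(\alpha))\log p\Big).
\end{equation}
We will use \textit{Gelfond's inequality}: the heights of the zeros of a non-zero binary form of degree $D$, counted with multiplicity, add up to at most the height of its coefficient vector plus $O(D)$.

\subsection{Primes}

Let $\vartheta$ and $\psi$ be the Chebyshev functions. We use Mertens' estimate $\sum_{p \leq x}\frac{\log p}{p}=\log x+O(1)$ and the prime number theorem in the form $\vartheta(x)=x+O(x/\log^5x)$. For Theorem~\ref{thm:main2} we need explicit results.

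\begin{lemma}\label{lem:primes}
The following hold.
\begin{enumerate}[(i)]
\item \textup{(\cite{RS})} For $x \geq 32$ we have $\vartheta(x)<1.02x$, $\psi(x)-\vartheta(x)<1.43\sqrt x$ and $\sum_{p \leq x}\frac{\log p}{p}<\log x-1.33+\frac{1}{\log x}$. Also $\sum_p\frac{\log p}{p(p-1)}<0.76$.
\item \textup{(\cite{CH})} For $x \geq 887$, the interval $(x,1.048x]$ contains a prime from each odd class modulo $4$.
\item \textup{(\cite{Lehmer})} If $n>1000$ and $n(n-1)$ has no prime factor greater than $7$, then $n \in \{2401,4375\}$.
\end{enumerate}
\end{lemma}

\subsection{Known results on $R_\lambda(x)$}

We quote the following from Sections 1 and 6 of \cite{GG}. Part (i) is a weak form of their slope bound, and (ii) was checked there by computer.

\begin{theorem}[\cite{GG}]\label{thm:GG}
The following hold.
\begin{enumerate}[(i)]
\item If $\lambda$ has length $r$, $p>2r$ and $p \nmid \Delta(n_\lambda)$, then all roots of $R_\lambda$ have valuation at most $\frac{1}{p-2r}$.
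\item $R_{n,m}$ is irreducible if $n+m \leq 1000$, and $R_{n,n}$ is irreducible if $n \leq 1000$ or $n \in \{2401,4375\}$.
\item $R_{n,n}$ is irreducible if $n+1$ is a square.
\item If $n \geq 1000$ and $q$ is the largest prime up to $n$, then no factor of $R_{n,n}$ has degree in $[11,q-1]$.
\end{enumerate}
\end{theorem}

\section{A height estimate for Hermite polynomials}\label{sec:transfer}

We begin with three $p$-adic lemmas. Fix $b \geq 2$ and put
\[
L_p:=\frac{\log b}{\log p},\qquad \gamma_p:=\frac{1}{2(p-1)},\qquad \tau_p(\alpha):=\min\{\nu_p(\alpha-c_p),\gamma_p\},
\]
where $c_p:=0$ for odd $p$ and $c_2:=(\sqrt{-1}-1)/\sqrt2$. If $n,p \leq b$, then $\nu_p(n!)=2n\gamma_p+O(L_p)$ by Legendre's formula.

\begin{lemma}\label{lem:disc}
If $p \leq b$, $\alpha \in \OO$ and $0 \leq a \leq n \leq b$, then
\[
\nu(M_{a,n}(\alpha)) \geq (n-a)\tau_p(\alpha)-O(L_p).
\]
\end{lemma}
\begin{proof}
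The coefficient of $z^j$ in $e^{\pm(c_pz-z^2/2)}$ has valuation at least $-j\gamma_p$. For odd $p$ this follows from $\nu(i!) \leq 2i\gamma_p$. For $p=2$ we use the Artin--Hasse series $A(X)=\exp(\sum_{i \geq 0}X^{2^i}/2^i) \in 1+X\Z_2[[X]]$ (\cite{Robert}, Chapter 7) and the identity
\[
e^{c_2z-z^2/2}=A(\sqrt{-1}\,z/\sqrt2)/A(z/\sqrt2).
\]
Let $F:=e^{\alpha z-z^2/2}$ and $\sigma:=2\gamma_p-\tau_p(\alpha)$. Multiplying by $e^{\pm(\alpha-c_p)z}$, we see that the coefficient of $z^j$ in $F^{\pm1}$ has valuation at least $-j\sigma$.

Fix one of the two columns, write it as $(y_n,y_n^*)$ in $M_{a,n}(\alpha)$, and let $Y:=a!\sum_{n \geq a}y_nz^n/n!$. The recurrence gives
\[
(Y/F)'=F^{-1}(ay_az^{a-1}-y_a^*z^a).
\]
Up to degree $b$, integration lowers valuations by at most $L_p$. Integrating and multiplying by $F$ yields $\nu(a!y_n/n!) \geq -(n-a)\sigma-L_p$. This is the claim for $y_n$, and $y_n^*=ny_{n-1}$ for $n>a$.
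\end{proof}

\begin{lemma}\label{lem:leading}
Let $p$ be odd and $0 \leq t:=\nu(\alpha)<\frac{1}{2p}$. Then
\[
\lfloor n/p\rfloor pt \leq \nu(w_n(\alpha)) \leq (\lfloor n/p\rfloor+1)pt.
\]
\end{lemma}
\begin{proof}
As $\nu(w_n(\alpha))$ is non-decreasing in $n$, it is enough to show that it equals $nt$ when $p \mid n$. Apart from $x^n$, each term of $\He_n$ and $\He_n'$ has the form $\pm\frac{n(n-1)\cdots(n-j+1)}{2^ii!}x^{n-j}$ with $j \geq 1$ and $i=\lfloor j/2\rfloor$. Its coefficient has valuation at least $\lceil j/p\rceil-\lfloor i/p\rfloor \geq \frac{j}{2p}>jt$. So the term $x^n$ dominates.
\end{proof}

The next lemma refines \eqref{eq:carlitz} on the disc $\nu(x) \geq \frac1{2p}$. Choose $\varpi \in \OO$ with $\varpi^{2p}=-p$ and put $\pi:=\varpi^p$.

\begin{lemma}\label{lem:blocks}
Let $p$ be odd and $x=\varpi X$. The following hold over $\OO[X]$.
\begin{enumerate}[(i)]
\item $\pi^{-i}w_{ip+j}(x) \equiv \He_i(X^p)\,w_j(x) \pmod\pi$ for $i \geq 0$ and $0 \leq j<p$.
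\item If $(a,b]$ contains $e \geq 1$ multiples of $p$, then $\pi^{e-1}$ divides $M_{a,b}(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write the rows of $M_{ip,(i+1)p}$ as $(F_i,G_i)$ and $(i+1)p(F_i^*,G_i^*)$, where $(F_i^*,G_i^*)$ is the first row of $M_{ip,ip+p-1}$. Modulo $p$ these four polynomials do not depend on $i$. Furthermore, $F_i \equiv \He_p \equiv x^p$ and $F_iG_i^*-G_iF_i^* \equiv (p-1)! \equiv -1 \pmod p$. Hence $G_0F_0^* \equiv 1 \pmod\pi$. With $D:=\operatorname{diag}(1,\pi)$, the matrix $B_i:=\pi^{-1}D^{-1}M_{ip,(i+1)p}D$ has entries in $\OO[X]$, and
\[
B_i \equiv \begin{pmatrix}X^p&G_0\\-(i+1)F_0^*&0\end{pmatrix} \pmod\pi.
\]
The first entry $Y_i$ of $B_{i-1}\cdots B_0w_0=\pi^{-i}D^{-1}w_{ip}$ therefore satisfies $Y_{i+1} \equiv X^pY_i-iY_{i-1}$. So $\pi^{-i}w_{ip} \equiv \He_i(X^p)w_0$. Applying $M_{ip,ip+j} \equiv M_{0,j}$ proves (i).

For (ii), let $ip$ be the first multiple of $p$ in $(a,b]$. The product defining $M_{a,b}$ contains the block $\pi^{e-1}DB_{i+e-2}\cdots B_iD^{-1}T_{ip}$, and $D^{-1}T_{ip}$ is integral.
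\end{proof}

\begin{theorem}\label{thm:heights}
Let $b \geq 2$, let $\alpha \neq 0$ be an algebraic integer, and let $\mathcal{P}$ be the set of primes dividing its norm. There is a real number
\[
\Phi \geq \frac12\log b-\frac12\sum_{p \in \mathcal{P}}\frac{\log p}{p}-O(1)
\]
such that $h(w_b(\alpha)) \geq b\Phi-O(b)$ and, for $0 \leq n \leq b$,
\[
h(w_n(\alpha)) \leq n\Phi+O(b),\qquad h(M_{n,b}(\alpha)) \leq (b-n)\Phi+O(b).
\]
\end{theorem}
\begin{proof}
Put $X(\alpha):=\max\{|\alpha|,\sqrt b\}$. Let $\Phi$ be the average of
\[
\log X(\alpha)-\sum_{p \leq b}\tau_p(\alpha)\log p
\]
over the conjugates of $\alpha$. The lower bound for $\Phi$ holds because $\tau_p$ vanishes at these conjugates for odd $p \notin \mathcal{P}$.

After conjugation by $\operatorname{diag}(1,\sqrt b)$, the entries of $T_n(\alpha)$, $n \leq b$, have modulus at most $X(\alpha)$. Hence $\log\|M_{a,n}(\alpha)\| \leq (n-a)\log X(\alpha)+O(b)$. Since $\sum_{p \leq b}L_p\log p=O(b)$, both upper bounds follow from \eqref{eq:height} and Lemma~\ref{lem:disc}.

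For the lower bound we use the identity
\begin{equation}\label{eq:adj}
\operatorname{adj}(M_{0,b})\,w_b=b!\,w_0.
\end{equation}
We have $\log\|w_b(\alpha)\| \geq b\log X(\alpha)-O(b)$. This follows from \eqref{eq:adj} if $|\alpha| \leq 4\sqrt b$, and from $|\He_b(\alpha)| \geq |\alpha/2|^b$ otherwise. If $p>b$, then $\nu(w_b(\alpha))=0$ by \eqref{eq:adj}. If $p \leq b$, then
\[
\nu(w_b(\alpha)) \leq b\tau_p(\alpha)+O(b/p^2+L_p).
\]
Indeed, if $p$ is odd and $\nu(\alpha)<\frac1{2p}$, this follows from Lemma~\ref{lem:leading}. Otherwise $\gamma_p-\tau_p(\alpha)=O(p^{-2})$, and \eqref{eq:adj} and Lemma~\ref{lem:disc} give $\nu(w_b(\alpha)) \leq b(2\gamma_p-\tau_p(\alpha))+O(L_p)$. Inserting these bounds in \eqref{eq:height} completes the proof.
\end{proof}

\section{The roots of $R_{n,m}(x)$}\label{sec:roots}

In this section and the next two, $\lambda=(n,m)$ has degree sequence $(a,b)=(m,n+1)$. We write
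\[
k:=b-a,\quad N:=a+b-1,\quad \delta:=b!/a!,\quad M:=M_{a,b},\quad P:=\He_\lambda=x^sR.
\]
Then $kP=\det(w_a,w_b)$, and the differential equation gives
\begin{equation}\label{eq:ode}
P'-xP=-\He_a\He_b.
\end{equation}
For a prime $p$, write $a=a_pp+\bar a$ and $b=b_pp+\bar b$ with $0 \leq \bar a,\bar b<p$. Then $e_p:=b_p-a_p$ is the number of multiples of $p$ in $(a,b]$.

At a root $\alpha$ of $P$ we have $w_b(\alpha)=\kappa(\alpha)w_a(\alpha)$ for some $\kappa(\alpha) \neq 0$. The eigenvalues of $M(\alpha)$ are $\kappa(\alpha)$ and $\kappa^*(\alpha):=\delta/\kappa(\alpha)$. Therefore
\begin{equation}\label{eq:kappa}
0 \leq \nu(\kappa(\alpha)) \leq \nu(\delta)-\nu(M(\alpha)).
\end{equation}
By Lemma~\ref{lem:leading},
\begin{equation}\label{eq:unit}
\nu_p(\kappa(\alpha))=0 \quad\textrm{if $p$ is odd and $\nu_p(\alpha)=0$.}
\end{equation}
If $\alpha \neq 0$, then $\He_a(\alpha)\He_b(\alpha) \neq 0$, as otherwise both factors would vanish. So the roots of $R$ are simple by \eqref{eq:ode}, and we may define $\rho(\alpha):=\He_a'(\alpha)/\He_a(\alpha)$.

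\begin{lemma}\label{lem:kappa}
Every root $\alpha$ of $R$ satisfies $|\kappa(\alpha)|^2 \geq \frac{\delta}{k+1}$ and $h(w_a(\alpha)) \leq h(M(\alpha))+O(1)$.
\end{lemma}
\begin{proof}
For a sequence $u_j=(y_j,y_j^*)$ with $u_j=T_j(\alpha)u_{j-1}$, put
\[
J_j:=\operatorname{Im}(y_j\overline{y_j^*}),\qquad Q_j:=(j+1)y_j^2-\alpha y_jy_j^*+y_j^{*2}.
\]
Direct calculation gives the Christoffel--Darboux relations
\begin{equation}\label{eq:cd}
\frac{J_j}{j!}=\frac{J_{j-1}+|y_{j-1}|^2\operatorname{Im}\alpha}{(j-1)!},\qquad
\frac{Q_j}{j!}=\frac{Q_{j-1}}{(j-1)!}+\frac{y_j^2}{j!}.
\end{equation}
Take $u_j=w_j(\alpha)$, so that $J_0=0$ and $Q_0=1$. If $\alpha$ is not real, then $|\kappa|^2=J_b/J_a \geq \delta$. If $\alpha$ is real, then $Q_a \geq y_a^2>0$ and
\[
\delta Q_a \leq Q_b=\kappa^2(Q_a+ky_a^2) \leq \kappa^2(k+1)Q_a.
\]

Next suppose that $M(\alpha)$ is a scalar matrix, so $\kappa^2=\delta$. Take $u_a=(0,1)$. Then $y_{a+1}=-1$ and $u_b=(0,\kappa)$, so $b>a+1$. As $J_a=J_b=0$, the first relation in \eqref{eq:cd} shows that $\alpha$ is real. The second one then contradicts $Q_b/b!=Q_a/a!$.

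Hence the quadratic form $u \mapsto \det(u,M(\alpha)u)$ is non-zero. It vanishes at $w_a(\alpha)$, and Gelfond's inequality gives the bound for the height.
\end{proof}

We now expand $P$ around a root $\alpha$. A \textit{Hurwitz series} is a series $\sum c_jz^j/j!$ with $c_j \in \Z[\alpha]$. These series form a ring which is closed under differentiation and integration. It contains $e^{\pm(\alpha z+z^2/2)}$, as well as the solutions of $y''-(\alpha+z)y'+jy=0$, $j \in \Z$, with initial values $(1,0)$ and $(0,1)$. By \eqref{eq:ode},
\[
P(\alpha+z)=-e^{\alpha z+z^2/2}\int_0^ze^{-\alpha t-t^2/2}\,\He_a(\alpha+t)\He_b(\alpha+t)\,dt.
\]
Write $w_a(\alpha)=(y,y^*)$ and express $\He_a$ and $\He_b$ in terms of the solutions above. We obtain
\begin{equation}\label{eq:expansion}
P(\alpha+z)=-\kappa z\Big(y^2U_1+yy^*zU_2+\tfrac13y^{*2}z^2U_3\Big),\qquad U_i=1+\sum_{j>i}\frac{c_{ij}}{j!}z^{j-i},
\end{equation}
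with $c_{ij} \in \Z[\alpha]$.

Define $\sigma_p:=\frac{3}{p-1}$ for $p \leq N$ and $\sigma_p:=0$ for $p>N$. Since $\nu(j!) \leq \frac{j-1}{p-1}$,
\begin{equation}\label{eq:sigma}
\nu(j!) \leq (j-i)\sigma_p \quad\textrm{for $0 \leq i \leq 3$ and $i<j \leq N$.}
\end{equation}
The following lemma recovers the tools of \cite{GG} for length $2$, in the form we need. Note that (i) allows $p \mid k$.

\begin{lemma}\label{lem:slope}
The following hold.
\begin{enumerate}[(i)]
\item We have $s \leq 3$, and $s=0$ for odd $k$. Every root $\alpha$ of $R$ satisfies $\nu(\alpha) \leq \max_{s<j \leq N}\frac{\nu(j!)}{j-s}$. In particular $\nu(\alpha) \leq \sigma_p$, and $\nu(\alpha) \leq \frac{1}{p-3}$ for $p \geq 5$.
\item Let $p \geq 5$, $p \nmid k$, and $W:=\det(w_{\bar a},w_{\bar b})$. Then $kP \equiv x^{(a_p+b_p)p}W \pmod p$. The lowest term of $W$ has degree $\bar s \leq 3$, and its coefficient is prime to $p$.
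\item If $f$ is a monic factor of $R$ of degree $d \geq 1$ and $p>d+3$, then $p \nmid f(0)$. If also $p \nmid k$, then $d \leq \bar a+\bar b$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $k$ is odd, then $P/P(0)$ is, up to sign, the Wronskian of two of the Hurwitz series above, with $\alpha=0$. If $k$ is even, apply \eqref{eq:expansion} at $\alpha=0$. This gives $s=1$ for even $a$ and $s=3$ for odd $a$. In all cases $R/R(0)=1+\sum_{s<j \leq N}c_jx^{j-s}/j!$ with $c_j \in \Z$. Then (i) follows from \eqref{eq:sigma} and the fact that $\frac{j-1}{j-3} \leq \frac{p-1}{p-3}$ for $j \geq p \geq 5$.

The congruence in (ii) follows from \eqref{eq:carlitz}. By the same expansions, the lowest coefficient of $W$ is, up to sign, the product of the non-zero entries of $w_{\bar a}(0)$ and $w_{\bar b}(0)$ with one of $1$, $\bar b-\bar a$, $(\bar b-\bar a)/3$. These entries divide $(p-1)!$.

By (i), a small root has at least $p-3$ conjugates. So in (iii) all roots of $f$ are units, and (ii) bounds their number.
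\end{proof}

\begin{lemma}\label{lem:triples}
Let $b$ be sufficiently large.
\begin{enumerate}[(i)]
\item For every $p$, each class of roots of $R$ under the equivalence relation $\nu(\alpha-\beta)>\sigma_p$ has one or three elements. Distinct roots $\alpha,\beta$ in the same class satisfy $\nu(\alpha-\beta)=\frac12\nu(3)-\nu(\rho(\alpha))$.
\item The complex roots of $R$ have modulus at most $b^2$. There are disjoint triples of roots, each of diameter at most $8b^{-5}$, such that any two roots at distance at most $2b^{-5}$ lie in one triple. Distinct roots $\alpha,\beta$ of a triple satisfy $1 \leq |\rho(\alpha)(\alpha-\beta)| \leq 2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a root $\alpha$ of $R$ and put $\rho:=\rho(\alpha)$. By \eqref{eq:expansion}, the other roots of $P$ are the numbers $\alpha+z$, where $z$ is a root of
\[
U:=U_1+\rho zU_2+\tfrac13\rho^2z^2U_3.
\]

(i) As $\deg P=N$, we may discard the terms with $j>N$ from each $U_i$. Substitute $z=\xi Z$ with $\nu(\xi)=\sigma_p$. By \eqref{eq:sigma}, $U_i \in 1+Z\OO[Z]$. Let $v:=\nu(\rho^2\xi^2/3)$. If $v \geq 0$, then $U$ has no small root $Z$. If $v<0$, then the coefficient of $Z$ has valuation at least $v/2$, that of $Z^2$ exactly $v$, and all later ones at least $v$. The Newton polygon gives exactly two small roots $Z$, both of valuation $-v/2$. Neither corresponds to $x=0$, as $\nu(\alpha) \leq \sigma_p$.

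(ii) The coefficient of $x^{N-2j}$ in $P$ has modulus at most $2(j+1)b^{2j+1}$, which implies $|\alpha| \leq b^2$. The differential equations then give $U_i=1+O(b^{-2})$ for $|z| \leq b^{-4}$. In this disc,
\[
U=1+\rho z+\tfrac13(\rho z)^2+O\big(b^{-2}(1+|\rho z|^2)\big).
\]
The roots of $1+t+t^2/3$ have modulus $\sqrt3$. So each root of $U$ in the disc satisfies $1 \leq |\rho z| \leq 2$. If $|\rho| \geq b^5/8$, there are exactly two such roots by Rouch\'e's theorem. Neither corresponds to $x=0$, since if $P(0)=0$ then \eqref{eq:expansion} at the origin shows that $|\alpha|>b^{-4}$.

Now suppose some other root is within $2b^{-5}$ of $\alpha$. Then $|\rho| \geq b^5/2$, so $\alpha$ has two neighbours within $4b^{-5}$. The previous paragraph applies to each of the three roots, and shows that no fourth root is within $b^{-4}$ of any of them.
\end{proof}

With $\nu_p^-:=\max\{0,-\nu_p\}$, the total effect of these collisions is measured by
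\begin{equation}\label{eq:Lambda}
\Lambda:=\sum_{R(\alpha)=0}h(w_a(\alpha))=\sum_{R(\alpha)=0}\Big(\log^+|\rho(\alpha)|+\sum_p\nu_p^-(\rho(\alpha))\log p\Big).
\end{equation}

\section{Proof of Theorem~\ref{thm:main1}}\label{sec:main1}

Throughout this section we assume that $b$ is large and that $R=fg$, where $f,g \in \Z[x]$ are monic of degrees $1 \leq d \leq d'$. The notation $o(\cdot)$ refers to $b \to \infty$, uniformly in $a$. Put $E:=b/\log^4b$.

\subsection{The degree of a factor}

\begin{lemma}\label{lem:degree}
We have $d \geq \varepsilon b$ for an absolute constant $0<\varepsilon<1$. Moreover, $|d-a| \leq E$.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:heights} to a root $\alpha$ of $f$. By Lemma~\ref{lem:slope}(iii), $\Phi \geq \frac12\log(b/d)-O(1)$. The vectors $w_a(\alpha)$ and $w_b(\alpha)$ have the same height, so Lemma~\ref{lem:kappa} gives
\[
2b\Phi-O(b) \leq 2h(w_b(\alpha)) \leq h(w_a(\alpha))+h(M(\alpha))+O(1) \leq (a+k)\Phi+O(b).
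\]
As $a+k=b$, $\Phi$ is bounded above. This proves $d \geq \varepsilon b$.

If $k \leq 2E$, then $d \leq N/2 \leq a+E$. Otherwise $d<b-E$, and we choose a prime $p \nmid k$ in $(b-E/2,b]$. Lemma~\ref{lem:slope}(iii) gives $d \leq a+b-p \leq a+E$.

Finally suppose that $d<a-E$. As $d \geq \varepsilon b$, the interval $[d,d+E]$ contains at most one number $a/i$ and at most one number $b/j$ with $i,j$ positive integers. So for some $\eta \in \{E/4,E/16,E/64\}$ there is no such number in $[d+\eta,d+4\eta)$. Let
\[
i:=\Big\lfloor\frac{a}{d+\eta}\Big\rfloor \geq 1,\qquad j:=\Big\lfloor\frac{b}{d+\eta}\Big\rfloor \geq 1,\qquad u:=\min\Big\{\frac ai,\frac bj\Big\} \geq d+4\eta.
\]
One of $a-iu$ and $b-ju$ is $0$, and the other is less than $(d+\eta)-3\eta$. Choose a prime $p \nmid k$ in $(u-\varepsilon\eta,u]$. As $i+j \leq 2/\varepsilon$, we get $\bar a+\bar b \leq (a-ip)+(b-jp)<d$. This contradicts Lemma~\ref{lem:slope}(iii).
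\end{proof}

In particular $a \geq \varepsilon b/2$ and $b-E-4 \leq d' \leq b+E$.

\subsection{Nearly equal parts}

\begin{lemma}\label{lem:smallk}
We have $k>b/\log^2b$.
\end{lemma}
\begin{proof}
Suppose not, so that $d=b-o(b)$. Let $t(x)$ be the trace of $M(x)$, which is monic of degree $k$. Consider the matrix
\[
K_{\alpha\beta}:=\frac{\kappa(\alpha)-\kappa^*(\beta)}{\alpha-\beta},\qquad f(\alpha)=0,\quad g(\beta)=0.
\]

\begin{claim}\label{claim:rank}
Any $d-k$ columns of $K$ are linearly independent.
\end{claim}
\begin{proof}
Suppose $\sum_{\beta \in J}c_\beta K_{\alpha\beta}=0$ is a non-trivial relation, with $|J|=d-k$. Let $A$ and $B$ be the products of $\prod_{\beta \in J}(x-\beta)$ with $\sum\frac{c_\beta}{x-\beta}$ and $\sum\frac{c_\beta\kappa^*(\beta)}{x-\beta}$, respectively. Then $A \neq 0$. Also $B=\kappa A$ at the roots of $f$, and $B=\kappa^*A$ on $J$. So $B^2-tAB+\delta A^2$ has at least $2d-k$ roots. Its degree is at most $2d-k-2$, hence it vanishes identically. Then $t^2-4\delta$ is the square of a polynomial, which is impossible as $t$ is not constant.
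\end{proof}

\begin{claim}\label{claim:series}
For all but $O(k)$ primes $q \in (0.8b,0.9b)$ there is a set $I$ of at least $q-3$ roots of $f$, each of valuation at least $\frac{1}{q+3}$, and there are series $F_\beta \in \OO[[x]]$, such that $K_{\alpha\beta}=F_\beta(\alpha)$ for all $\alpha \in I$ and all $\beta$.
\end{claim}
\begin{proof}
If $k$ is odd then $t(0)=0$. If $k$ is even, then $M(0)$ is diagonal with entries of different parity, because $T_{j+1}(0)T_j(0)=-\operatorname{diag}(j,j+1)$. So $t(0)^2-4\delta$ is a non-zero integer of size $b^{O(k)}$. We discard the $O(k)$ primes $q$ in the interval that divide it.

By Hensel's lemma, $Y^2-t(x)Y+\delta$ has two roots $\kappa_1(x),\kappa_2(x)$, which are power series with integral coefficients in an unramified extension of $\Q_q$, and whose constant terms are incongruent. Each small root $\alpha$ of $R$ satisfies $\kappa(\alpha)=\kappa_i(\alpha)$ for exactly one $i$, which we call its \textit{type}. The inertia group preserves types.

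Roots of type $i$ are zeros of $w_b-\kappa_iw_a$, which is congruent to $x^q(w_{\bar b}-\kappa_iw_{\bar a})$ modulo $q$. Since $\det(w_{\bar a},w_{\bar b}-\kappa_iw_{\bar a})=W$, Lemma~\ref{lem:slope}(ii) shows that one entry of $w_b-\kappa_iw_a$ has order at most $q+3$ modulo $q$. By Weierstrass preparation there are at most $q+3$ roots of each type. Every inertia orbit of small roots has at least $q-3$ elements. So the roots of one type form a single orbit, and have valuation at least $\frac1{q+3}$.

At most $N-2q<d$ roots of $R$ are units. Hence $f$ has a small root, say of type $1$. Let $I$ be its orbit, and put $F_\beta(x):=\frac{\kappa_1(x)-\kappa^*(\beta)}{x-\beta}$. If $\beta$ is a unit, then $F_\beta \in \OO[[x]]$. Otherwise $\beta$ has type $2$, so $\kappa^*(\beta)=\kappa_1(\beta)$ and again $F_\beta \in \OO[[x]]$.
\end{proof}

At every root of $R$ we have $\|M(\alpha)\| \leq b^{O(k)}$. So $\Lambda=O(bk\log b)$ by Lemma~\ref{lem:kappa}. Let $\mathcal{D}$ be any minor of $K$ of order $d-k$. Bounding each row by Lemma~\ref{lem:triples} gives
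\[
\log|\mathcal{D}| \leq \sum_\alpha\log^+|\rho(\alpha)|+O(bk\log b),\qquad
\nu_p(\mathcal{D}) \geq -\sum_\alpha\nu_p^-(\rho(\alpha))-d\sigma_p,
\]
with sums over the roots of $f$.

Now let $q$ be as in Claim~\ref{claim:series}. At least $q-3-k$ rows of $\mathcal{D}$ belong to $I$. Replacing them by their divided differences, which are still integral, extracts the Vandermonde determinant of these roots. So the lower bound for $\nu_q(\mathcal{D})$ improves by at least $\binom{q-3-k}{2}/(q+3) \geq b/3$.

By Claim~\ref{claim:rank} some $\mathcal{D}$ is non-zero, and its conjugates are, up to sign, minors of the same order. The product formula yields
\[
\frac b3\sum_q\log q \leq \Lambda+O(bk\log b)=o(b^2).
\]
As $\sum_q\log q=0.1b-o(b)$, this is a contradiction.
\end{proof}

\subsection{Clusters of roots}

Call a prime $p \leq b$ \textit{bad} if $p \leq b/\log^3b$, or if it divides one of the following:
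\begin{itemize}
\item $k$, or an integer in $(a,a+2E]\cup(b,b+2E]$;
\item the discriminant of the squarefree part of $x\He_i\He_j$, for some $0 \leq i<j \leq \log^3b$.
\end{itemize}
Each integer of the first kind has at most one prime factor above $b/\log^3b$. The discriminants have only $(\log b)^{O(1)}$ prime factors in total. Hence there are $O(E)$ bad primes, and by Lemma~\ref{lem:smallk},
\begin{equation}\label{eq:bad}
\sum_{p\textrm{ bad}}L_p\log p=O(E\log b)=o(k).
\end{equation}
Let $\mathcal{G}$ be the set of primes $p \leq b$ which are not bad and have $e_p \geq 1$. For these, $\nu_p(\delta)=e_p$. A prime which is neither bad nor in $\mathcal{G}$ does not divide $\delta$. At the bad primes the following estimate will suffice.

\begin{lemma}\label{lem:bad}
Let $p \leq b$, and let $F$ be $P$ or $\He_a-\zeta\He_a'$ with $\zeta \in \OO$. For any collection $I$ of roots of $F$, each taken at most as often as its multiplicity,
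\[
\sum_{\alpha \in I}\nu(M(\alpha)) \geq \tfrac12|I|\,\nu(\delta)-O(bL_p).
\]
\end{lemma}
\begin{proof}
The sum of $\tau_p(\alpha)$ over all roots of $F$ is the minimum of $\nu(F(x))$ on the disc $\nu(x-c_p) \geq \gamma_p$. By Lemma~\ref{lem:disc} and $\nu(k) \leq L_p$, this is at least $\gamma_p\deg F-O(L_p)$. As $\tau_p \leq \gamma_p$, we get $\sum_{\alpha \in I}\tau_p(\alpha) \geq |I|\gamma_p-O(L_p)$. Now apply Lemma~\ref{lem:disc} to $M$, and use $\nu(\delta)=2k\gamma_p+O(L_p)$.
\end{proof}

\begin{lemma}\label{lem:clusters}
Let $p \in \mathcal{G}$ and $H:=\He_{a_p}\He_{b_p}$. The small roots of $R$ have valuation at least $\frac1{2p}$. They split into clusters $C_u$, indexed by the distinct roots $u$ of $H$, with the following properties.
\begin{enumerate}[(i)]
\item We have $\nu(\alpha-\beta) \geq \frac1p-O(p^{-2})$ if $\alpha,\beta$ lie in the same cluster, and $\nu(\alpha-\beta)=\frac1{2p}$ if they lie in different clusters.
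\item $C_u$ contains $pf_u+O(1)$ roots of $f$ and $pg_u+O(1)$ roots of $g$, where $f_u,g_u \geq 0$ are integers whose sum is the multiplicity of $u$ in $H$.
\item $\sum_uf_u=a_p$ and $\sum_ug_u=b_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $p$ is not bad, the distinct roots of $xH$ have distinct residues. By Lemmas~\ref{lem:blocks}(i) and \ref{lem:slope}(ii), the polynomial $\pi^{-a_p-b_p}\varpi^{-\bar s}P(\varpi X)$ is integral and reduces to a non-zero multiple of $X^{\bar s}H(X^p)$. So $P$ has $(a_p+b_p)p+\bar s$ roots of valuation at least $\frac1{2p}$. By Lemma~\ref{lem:slope}(ii) these are all its small roots.

Let $C_u$ consist of the small roots $\alpha$ of $R$ for which $\alpha^p/\pi$ has the same residue as $u$. If $u \neq 0$, then $|C_u|=p$. If $0$ has multiplicity $j \leq 2$ in $H$, then $|C_0|=jp+\bar s-s$. For $j=0$ this is zero, because then $a_p$ and $b_p$ are even and so $\bar s=s$.

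Let $\alpha \in C_u$, $A:=\He_{a_p}(\alpha^p/\pi)$ and $B:=\He_{b_p}(\alpha^p/\pi)$. By Lemma~\ref{lem:blocks}(i), the equation $\det(w_a(\alpha),w_b(\alpha))=0$ puts $AB\,W(\alpha)$ in the ideal $(\pi A,\pi B,\pi^2)$. As $\nu(W(\alpha))=\bar s\nu(\alpha) \leq \frac3{p-3}$, one of $A$ and $B$ has valuation at least $\frac12-\frac3{p-3}$. Hence $\nu(\alpha^p-\pi u) \geq 1-\frac3{p-3}$. The first part of (i) follows from $(\alpha-\beta)^p \equiv \alpha^p-\beta^p \pmod p$. The second holds because $\alpha/\varpi$ and $\beta/\varpi$ have different residues.

For $u \neq 0$, the inertia group of $\Q_p(\pi)$ preserves $C_u$. It acts transitively, since the $p$ elements of $C_u$ have valuation $\frac1{2p}$. The cluster $C_0$ is a union of inertia orbits over $\Q_p$, each with at least $p-3$ elements. This proves (ii).

Finally, $p\sum f_u \leq d+O(1) \leq a+2E$. As $p$ is not bad, $\sum f_u \leq a_p$. Similarly $\sum g_u \leq b_p$. The two sums add up to $a_p+b_p$, which gives (iii).
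\end{proof}

\begin{lemma}\label{lem:half}
We have $a \geq 0.53b$.
\end{lemma}
\begin{proof}
The product of $\kappa(\alpha)$ over the roots of $f$ is a non-zero integer. By Lemma~\ref{lem:kappa},
\[
\sum_p\Big(\nu_p(\delta)-\frac2d\sum_{f(\alpha)=0}\nu_p(\kappa(\alpha))\Big)\log p \leq \log(k+1).
\]
By \eqref{eq:kappa}, Lemma~\ref{lem:bad} and \eqref{eq:bad}, the bad primes contribute at least $-o(k)$. The other primes outside $\mathcal{G}$ contribute $0$.

Let $p \in \mathcal{G}$, and let $\phi$ be the proportion of roots of $f$ that are small. At a small root, $\nu(\kappa) \leq (e_p+1)/2$ by \eqref{eq:kappa} and Lemma~\ref{lem:blocks}(ii). At the other roots, $\nu(\kappa)=0$ by \eqref{eq:unit}. So the bracket is at least $e_p-\phi(e_p+1) \geq -\phi$. By Lemma~\ref{lem:clusters}, $\phi=p/a+o(1)$ for $a/2<p \leq a$. For $p>a$ we have $\phi=0$, since orbits of small roots have at least $p-3$ elements, and so the bracket is at least $1$. Summing gives $k-\frac a2-\frac{3a}8 \leq o(b)$, that is, $a \geq (\frac8{15}-o(1))b$.
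\end{proof}

For $p \in \mathcal{G}$ put $\ell_p:=1+\frac{\bar a}{a}(e_p-1)$.

\begin{lemma}\label{lem:Lambda}
We have $\Lambda \leq \frac a2\sum_{p \in \mathcal{G}}\ell_p\log p+o(bk)$.
\end{lemma}
\begin{proof}
Let $A_\zeta:=\He_a-\zeta\He_a'$ and $B_\zeta:=\He_b-\zeta\He_b'$. Their resultant $\Theta(\zeta)$ with respect to $x$ lies in $\Z[\zeta]$ and has degree at most $a+b$. A common root of $A_\zeta$ and $B_\zeta$ is a root of $P$ and determines $\zeta$, so $\Theta \neq 0$. If $j$ roots of $R$ satisfy $\rho(\alpha)=1/\zeta$, then the Sylvester matrix has corank at least $j$ at $\zeta$, and $\Theta$ vanishes there to order at least $j$. Roots with $\rho(\alpha)=0$ do not contribute to $\Lambda$. Identifying $\Theta$ with its coefficient vector, we get from Gelfond's inequality
\begin{equation}\label{eq:theta}
\Lambda \leq \log\|\Theta\|-\sum_p\nu_p(\Theta)\log p+O(b).
\end{equation}

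For $0 \leq \zeta \leq 1/b$, the roots $\beta$ of $A_\zeta$ are real by interlacing, and $\sum\beta^2=a^2\zeta^2+a(a-1) \leq a^2$. By \eqref{eq:indritz}, $|B_\zeta(\beta)| \leq 2\sqrt{b!}\,e^{\beta^2/4}$. This bounds $\Theta(\zeta)=\prod B_\zeta(\beta)$ on $[0,1/b]$. Lagrange interpolation at equally spaced points, followed by Stirling's formula, gives
\[
\log\|\Theta\| \leq \frac a2\log b!+\frac{a^2}4+O(b\log b)=\frac a2\log\delta+\log\disc\He_a+O(b\log b).
\]

Given $p$, choose a unit $\zeta \in \OO$ with $\nu(\Theta(\zeta))=\nu(\Theta)$. At a root $\beta$ of $A_\zeta$ we have $w_a(\beta)=\He_a'(\beta)\,(\zeta,1)^T$, so $\nu(B_\zeta(\beta)) \geq \nu(\He_a'(\beta))+\nu(M(\beta))$. Moreover, $\prod\He_a'(\beta)=\Res(A_\zeta,\He_a')=\pm\disc\He_a$. Thus
\[
\nu(\Theta) \geq \nu(\disc\He_a)+\sum_\beta\nu(M(\beta)).
\]
Therefore \eqref{eq:theta} becomes
\[
\Lambda \leq \sum_p\Big(\frac a2\nu_p(\delta)-\sum_\beta\nu_p(M(\beta))\Big)\log p+O(b\log b).
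\]
The bad primes contribute at most $o(bk)$ by Lemma~\ref{lem:bad} and \eqref{eq:bad}. The other primes outside $\mathcal{G}$ contribute at most $0$. For $p \in \mathcal{G}$, Lemma~\ref{lem:blocks}(i) shows that $\pi^{-a_p}A_\zeta(\varpi X)$ reduces to a non-zero multiple of $\He_{a_p}(X^p)$. So $a-\bar a$ roots $\beta$ have valuation at least $\frac1{2p}$. By Lemma~\ref{lem:blocks}(ii), the bracket is at most $\frac12\big(ae_p-(a-\bar a)(e_p-1)\big)=\frac a2\ell_p$.
\end{proof}

\subsection{The energy of the factorization}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Give each root $\alpha$ of $f$ the weight $\omega_\alpha:=1/d$, and each root of $g$ the weight $\omega_\alpha:=-1/d'$. Then $\sum\omega_\alpha=0$ and $\omega_\alpha=O(1/b)$. Summing over ordered pairs, define
\[
\mathcal{E}_\infty:=-\sum_{\alpha \neq \beta}\omega_\alpha\omega_\beta\log|\alpha-\beta|,\qquad
\mathcal{E}_p:=\sum_{\alpha \neq \beta}\omega_\alpha\omega_\beta\,\nu_p(\alpha-\beta).
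\]
As $\disc f$, $\disc g$ and $\Res(f,g)$ are non-zero integers,
\begin{equation}\label{eq:product}
\mathcal{E}_\infty+\sum_p\mathcal{E}_p\log p=0.
\end{equation}
By Lemmas~\ref{lem:degree} and \ref{lem:half}, every set $S$ of three roots satisfies
\begin{equation}\label{eq:three}
\sum_{\alpha \neq \beta \in S}\omega_\alpha\omega_\beta \geq \frac{2}{d'^2}-\frac{4}{dd'} \geq -\frac3{ab}.
\end{equation}

Spread each weight uniformly on the circle of radius $b^{-5}$ about its root. The resulting signed measure has total mass $0$, so its logarithmic energy is non-negative. Two disjoint circles have mutual energy $-\log|\alpha-\beta|$. Two circles which coincide, or belong to one triple of Lemma~\ref{lem:triples}(ii), have mutual energy $O(\log b)$. Within a triple, all the numbers $-\log|\alpha-\beta|$ and $\log^+|\rho(\alpha)|$ agree up to $O(1)$. So \eqref{eq:three} gives
\[
\mathcal{E}_\infty \geq -\frac1{ab}\sum_\alpha\log^+|\rho(\alpha)|-O\Big(\frac{\log b}{b}\Big).
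\]

For a prime $p$, let $\mathcal{S}_t$ be the partition of the roots by the relation $\nu(\alpha-\beta)>t$. Then
\[
\mathcal{E}_p=\int_0^\infty\sum_{S \in \mathcal{S}_t}\ \sum_{\alpha \neq \beta \in S}\omega_\alpha\omega_\beta\,dt.
\]
For $t \leq \sigma_p$ we add and subtract the diagonal terms. For $t>\sigma_p$ we use Lemma~\ref{lem:triples}(i) and \eqref{eq:three}, noting that $\sigma_p \geq \frac12\nu(3)$. This gives
\[
\mathcal{E}_p \geq G_p-O\Big(\frac{\sigma_p}{b}\Big)-\frac1{ab}\sum_\alpha\nu_p^-(\rho(\alpha)),\qquad
G_p:=\int_0^{\sigma_p}\sum_{S \in \mathcal{S}_t}\Big(\sum_{\alpha \in S}\omega_\alpha\Big)^2dt \geq 0.
\]
Insert both bounds in \eqref{eq:product}. By \eqref{eq:Lambda} and Lemma~\ref{lem:Lambda},
\begin{equation}\label{eq:final}
\sum_{p \in \mathcal{G}}(2bG_p-\ell_p)\log p \leq o(k).
\end{equation}
We will show that the left-hand side is at least $k/8-o(k)$. Put $\theta:=a/b>\frac12$.

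First let $p>a$. Then $a_p=0$, $b_p=1$ and $\ell_p=1$. By Lemma~\ref{lem:clusters}, the small roots form one class for $0<t<\frac1p-O(p^{-2})$, of weight $-(p+O(1))/d'$. So $2bG_p \geq 2p/b-O(E/b)$. By the prime number theorem and \eqref{eq:bad}, these primes contribute to \eqref{eq:final} at least
\[
\sum_{a<p \leq b}\Big(\frac{2p}b-1\Big)\log p-o(k)=\theta k-o(k) \geq \frac k2-o(k).
\]

Now let $p \leq a$. Put $\chi:=1$ if $a_p$ and $b_p$ are both odd, and $\chi:=0$ otherwise. The only possible multiple root of $\He_{a_p}\He_{b_p}$ is $0$, so $\sum f_ug_u \leq \chi$. Each cluster is a class for $\frac1{2p}<t<\frac1p-O(p^{-2})$. Using $f_u^2 \geq f_u$, $g_u^2 \geq g_u$ and Lemma~\ref{lem:clusters}(iii),
\[
2bG_p+O\Big(\frac Eb\Big) \geq bp\sum_u\Big(\frac{f_u}a-\frac{g_u}b\Big)^2 \geq \frac pa\Big(\frac{a_p}\theta+b_p\theta-2\chi\Big).
\]
From $a<(a_p+1)p$ and $\bar a<p$ we get $\ell_p \leq b_pp/a$ and $b_p<(a_p+1)/\theta$. Therefore
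\[
2bG_p-\ell_p \geq \frac{p}{a\theta}\big((a_p+1-2\chi)\theta-1\big)-O\Big(\frac Eb\Big).
\]
The error terms add up to $O(E)=o(k)$ in \eqref{eq:final}. The main term is non-negative, unless $a_p=\chi=1$.

In this last case $b_p=3$ and $\ell_p \leq \frac32$. Also $b/4<p \leq b/3$, and $k>b/3$ because $a<2p$. Since $G_p \geq 0$, such primes, if there are any, contribute at least $-\frac32\cdot\frac b{12}-o(b) \geq -\frac{3k}8-o(k)$.

Hence the left-hand side of \eqref{eq:final} is at least $k/8-o(k)$. This contradiction shows that $R$ is irreducible when $b$ is large.
\end{proof}

\section{Proof of Theorem~\ref{thm:main2}}\label{sec:main2}

\begin{lemma}\label{lem:nn}
The polynomial $R_{n,n}$ is irreducible for every $n \geq 1$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:GG}, we may assume that $n>1000$, $n \notin \{2401,4375\}$ and $n+1$ is not a square. Here $k=1$, $\delta=n+1$ and $P=R$.

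Suppose $f$ is a factor of degree $1 \leq d \leq 10$, and let $p>d$ be odd. By Lemma~\ref{lem:slope}(i) the roots of $f$ have valuation less than $\frac1{p-1} \leq \frac1d$, so they are units. If $p \mid n-i$ with $i \in \{0,1\}$, then $x^{2(n-i)}$ divides $P$ modulo $p$ by \eqref{eq:carlitz}, and so $d \leq 2i$. For $d \geq 3$ it follows that $n(n-1)$ has no prime factor above $7$, contradicting Lemma~\ref{lem:primes}(iii). For $d \leq 2$ it follows that $n$ is a power of $2$, so $\delta$ is odd. By \eqref{eq:kappa} and \eqref{eq:unit}, $\prod_{f(\alpha)=0}\kappa(\alpha)=\pm1$. This contradicts Lemma~\ref{lem:kappa}.

Let $q$ be the largest prime up to $n$, so $q>0.95n$. By Theorem~\ref{thm:GG}(iv), every non-constant factor of $P$ has degree at least $q$. We have $P(0)=(n!!)^2$ for odd $n$, and $P(0)=(n+1)((n-1)!!)^2$ for even $n$. So $\nu_q(P(0))=2$. By Lemma~\ref{lem:slope}, $P$ has exactly $2q$ small roots, each of valuation at most $1/q$. Hence they all have valuation $1/q$.

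Write $P(x)=S(x^2)$. Then $S$ has a root of valuation $2/q$, and so an irreducible factor of degree at least $q$. Its cofactor gives a factor of $P$ of degree at most $2(n-q)<q$, which must be constant. So $S$ is irreducible. If $P$ were reducible, we would have $P=(-1)^nf(x)f(-x)$ for some $f \in \Z[x]$, and $P(0)=(-1)^nf(0)^2$. Then $n$ would be even and $n+1$ a square, a contradiction.
\end{proof}

\begin{lemma}\label{lem:19}
The polynomial $R_{n,m}$ is irreducible if $n \geq 19m$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:GG}(ii) we may assume that $b>950$. Note that $k \geq 18b/19$. Suppose $f$ is a factor of degree $1 \leq d \leq N/2$. By Lemma~\ref{lem:primes}(ii) there is a prime $q \nmid k$ in $(b/1.048,b]$. Then Lemma~\ref{lem:slope}(iii) gives $d+3 \leq a+b-q+3 \leq D:=b/9$.

Let $\alpha$ be a root of $f$. For $p>D$ we have $\nu_p(\kappa(\alpha))=0$, by Lemma~\ref{lem:slope}(iii) and \eqref{eq:unit}. For every odd $p$,
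\[
2\nu_p(\kappa(\alpha)) \leq 2\nu_p(\delta)-e_p+1.
\]
This follows from \eqref{eq:kappa} and Lemma~\ref{lem:blocks}(ii) if $\nu(\alpha) \geq \frac1{2p}$, and from Lemma~\ref{lem:leading} otherwise. For $p=2$ we use $\nu(\kappa) \leq \nu(\delta)$. The interval $(a,b]$ contains at most $k/p^j+1$ multiples of each $p^j \leq b$. So Lemma~\ref{lem:kappa}, applied to the integer $\prod_{f(\alpha)=0}\kappa(\alpha)$, gives
\[
\log\frac{\delta}{k+1} \leq k\Big(\sum_{p \leq D}\frac{\log p}p+\frac{\log2}2+\sum_p\frac{2\log p}{p(p-1)}\Big)+2\vartheta(D)+2\big(\psi(b)-\vartheta(b)\big).
\]
As $D>105$, Lemma~\ref{lem:primes}(i) shows that the large bracket is at most $\log D+0.76$. It also gives $2\vartheta(D) \leq 0.24k$ and $2(\psi(b)-\vartheta(b))+\log(k+1) \leq 0.11k$. On the other hand, $\log\delta \geq \frac kb\log b! \geq k(\log b-1)$. Hence $\log9 \leq 2.11$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
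By Lemmas~\ref{lem:nn} and \ref{lem:19}, only the case $m \leq 50$, $n<19m$ remains. Then $n+m<1000$, and Theorem~\ref{thm:GG}(ii) applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:main3}}\label{sec:main3}

We need a standard property of Darboux transformations (compare \cite{DG}), whose short proof we include.

\begin{lemma}\label{lem:crum}
Let $\mu$ have degree sequence $(n_1,\ldots,n_{r-1})$, let $b$ be an integer not in this sequence, and let $\alpha \in \mathbb{C}$. The order of $\He_\mu$ at $\alpha$ is $\binom{j+1}2$ for some $j \geq 0$. As $y$ runs over the non-zero solutions of $y''-xy'+by=0$, the order of $\Wr[\He_{n_1},\ldots,\He_{n_{r-1}},y]$ at $\alpha$ takes exactly the values $\binom j2$ and $\binom{j+2}2$.
\end{lemma}
\begin{proof}
By Crum's theorem (\cite{Crum}), the functions $e^{-x^2/4}\Wr[\He_{n_1},\ldots,\He_{n_{r-1}},y]/\He_\mu$ form a two-dimensional space of solutions of
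\[
\varphi''=\big(x^2/4+c-2(\log\He_\mu)''\big)\varphi,
\]
for a constant $c$. They are meromorphic, so their orders at $\alpha$ take two integer values. Both solve the indicial equation $e(e-1)=2\operatorname{ord}_\alpha\He_\mu$. Hence they are $-j$ and $j+1$ for some $j \geq 0$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
In this proof implied constants may depend on $r$. Put $b:=n_r$, and let $\eta>0$ be small in terms of $r$. We take $C_r$ so large that $n_1+\ldots+n_{r-1} \leq \eta b$ and $b$ is large in terms of $\eta$ and $r$.

If $\He_\mu$ has a multiple root $\alpha \neq 0$, then $j \geq 2$ in Lemma~\ref{lem:crum}, and so $R_\lambda(\alpha)=0$. As $\alpha$ has degree at most $|\mu|<\deg R_\lambda$, the polynomial $R_\lambda$ is reducible.

Conversely, suppose that the non-zero roots of $\He_\mu$ are simple, but $R_\lambda$ is reducible. Since $\Delta(n_\lambda) \leq b^{r^2}$, it has $O(1)$ prime factors above $\sqrt b$. Choose $p \nmid \Delta(n_\lambda)$ in $((1-\eta)b,b]$. By \eqref{eq:carlitz}, $x^p$ divides $\He_\lambda$ modulo $p$. So $R_\lambda$ has a small root, whose degree is at least $p-2r$ by Theorem~\ref{thm:GG}(i). Therefore $R_\lambda$ also has a root $\alpha$ of degree at most $|\lambda|-p+2r \leq 3\eta b$.

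By Theorem~\ref{thm:GG}(i) again, each prime dividing the norm of $\alpha$ is at most $4\eta b$ or divides $\Delta(n_\lambda)$. So Theorem~\ref{thm:heights} applies with $\Phi \geq \frac12\log\frac1\eta-O(1)$.

The operator $\partial^2-x\partial$ multiplies $\He_n$ by $-n$. Row operations therefore replace the rows of the Wronskian by $((-n_i)^l\He_{n_i})_i$ and $((-n_i)^l\He_{n_i}')_i$, for $l=0,1,\ldots$. The same holds with $y$ in place of $\He_b$. Expanding along the last column,
\[
\Wr[\He_{n_1},\ldots,\He_{n_{r-1}},y](\alpha)=Ay(\alpha)+By'(\alpha),
\]
where $A$ and $B$ are multilinear forms in $w_{n_1}(\alpha),\ldots,w_{n_{r-1}}(\alpha)$ with integer coefficients of size $b^{O(1)}$. By assumption $j \leq 1$ in Lemma~\ref{lem:crum}, so $(A,B) \neq (0,0)$. Taking $y=\He_b$ shows that $w_b(\alpha)$ is proportional to $(B,-A)$. Hence
\[
b\Phi-O(b) \leq h(w_b(\alpha)) \leq \sum_{i<r}h(w_{n_i}(\alpha))+O(\log b) \leq \eta b\Phi+O(b).
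\]
So $\Phi \leq O(1)$, which is a contradiction for small $\eta$.
\end{proof}

\section{An application}\label{sec:applications}

\begin{proof}[Proof of Corollary~\ref{cor:veselov}]
Let $\lambda$ have degree sequence $(n_1,n_2,n_3)$ with $n_3$ large, and suppose $\alpha \neq 0$ is a multiple root of $\He_\lambda$. Apply Lemma~\ref{lem:crum} with $b$ equal to each $n_i$ in turn. The value $j=0$ allows only the orders $0$ and $1$. So $\alpha$ is a root of the Wronskian of any two of $\He_{n_1},\He_{n_2},\He_{n_3}$.

By Theorem~\ref{thm:main1}, both $R_{n_3-1,n_1}$ and $R_{n_3-1,n_2}$ equal the minimal polynomial of $\alpha$. The coefficient of $x^{n+m-2}$ in $\He_{n,m}$ is $-\frac12(n(n-1)+m(m-3))$ (\cite{BDS}, Proposition 4.16). Hence $n_1(n_1-3)=n_2(n_2-3)$, and so $(n_1,n_2)=(1,2)$. But then $\alpha$ is a root of $\Wr[\He_1,\He_2]=x^2+1$, while its degree is at least $n_3-3$.
\end{proof}

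\section{Concluding remarks}

It remains open whether $R_{n,m}(x)$ is irreducible without any exception. Theorem~\ref{thm:main1} reduces this to a finite computation. We have not computed $n_0$, and the estimates of Section~\ref{sec:main1} are far too weak to bring it into the range checked in \cite{GG}. By Theorem~\ref{thm:main2}, any exception has $50<m<n<19m$.

For length $r \geq 3$, the finiteness of the set of reducible examples is also open. By Theorem~\ref{thm:main3}, a single counterexample to Veselov's conjecture of length $r-1$ would give infinitely many reducible examples of length $r$. So a proof of finiteness for every length would establish Conjecture~\ref{conj:veselov} in full.

\end{document}
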